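# Performance Limits of Single-Anchor Positioning with Spherical Wavefronts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kakkavas, Castañeda García, Stirling-Gallacher and Nossek expressed the Fisher information of single-anchor positioning through per-path terms, for plane waves in two dimensions with the bandwidth and both arrays growing. We prove a closed-form expression for exact spherical waves in two and three dimensions. It covers clock errors, mobility and apertures as large as the scene, and one growing resource suffices. We then determine exactly when the plane-wave expression is asymptotically correct. Small apertures are not sufficient, and the Fraunhofer condition is not necessary. We also characterize the scenes in which the information matrix is singular.

## I. Introduction

Millimeter-wave links measure delays and angles accurately enough to locate a receiver from one anchor. The large arrays that make this possible also make the curvature of the wavefront visible, so plane-wave performance limits need justification.

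Single-anchor bounds were derived in [2], [3], and in [4] a single-bounce non-line-of-sight (NLOS) path was shown to give rank-one information in the plane. The authors of [1] obtained the asymptotic equivalent Fisher information matrix (EFIM) with clock errors and mobility. Prior knowledge of reflectors was added in [5]. All these works assume plane waves.

For spherical waves, it was shown in [6] that curvature resolves the clock offset of a line-of-sight (LOS) link. Single links and single targets, including the competition between curvature and bandwidth, were studied further in [7]–[9]. Multi-target radar bounds appear in [10], [11]. Near-field scatterers served as virtual anchors in [12], and asymptotic orthogonality of near-field steering vectors was studied in [13]. We know of no closed-form multipath EFIM for spherical waves with a proved error bound, and of no exact validity criterion for the formula of [1].

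We prove the following.

- The exact EFIM equals a closed-form expression up to a relative error that vanishes once the paths are resolved by any one resource, such as the bandwidth or one array. The error is uniform in the gains, apertures and clock prior (Theorem 1).
- For arrays that sense curvature, the EFIM is singular exactly when there is no LOS path and all scatterers and reflectors share an axis (Theorem 2).
- An explicit condition on apertures, bandwidth and clock prior is necessary and sufficient for the formula of [1] (Theorems 3 and 4).

Sections II and III set up the model and the bound. Section IV treats arbitrary apertures, Section V compares spherical and plane waves, and Section VI concludes. The longer proofs are in the appendices.

**Notation:** A dot over a symbol denotes a first-order variation, and $C^+$ is the pseudoinverse of $C$. Matrices are identified with their quadratic forms. We write $J\sim J'$ if $J(\xi)/J'(\xi)\to1$ uniformly in $\xi\neq0$. The symbols $\lesssim$ and $\asymp$ hide constant factors, and $\operatorname{osc}f=\sup f-\inf f$.

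## II. System Model

### A. Geometry

We work in $\mathbb R^n$ with $n\in\{2,3\}$. The transmitter (Tx) antennas have known positions $x$ with centroid $p_T$. The receiver (Rx) has unknown centroid $p_R$, rotation matrix $R$ and velocity $v$. Its antenna with body offset $y_0$ is at $y=p_R+Ry_0+tv$ at time $t$. In the static scenario, $v=0$ is known.

There are $L$ paths. Each has a length $\ell_l$ and an amplitude $A_l$ of one of three types.

- **LOS:** $\ell=|y-x|$ and $A=\ell^{-\varrho}$.
- **Scatterer** at an unknown point $s$: $\ell=d_T+d_R$ and $A=(d_Td_R)^{-\varrho}$, where $d_T=|s-x|$ and $d_R=|s-y|$.
- **Reflector** along an unknown hyperplane: $\ell=|y-x'|$ and $A=\ell^{-\varrho}$, where $x'$ is the mirror image of $x$.

The exponent $\varrho\ge0$ is fixed, with $\varrho=1$ in free space. A scattered path has two *legs*, of lengths $d_T$ and $d_R$. The other paths have one leg, of length $\ell$.

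### B. Signal Model

OFDM subcarrier $p$ has wavenumber $k=(\omega_c+\omega_p)/c$ and power fraction $\gamma_p$. With unknown gains $h_l\neq0$ and clock error $\epsilon\sim\mathcal N(0,\sigma_{\rm clk}^2)$, the channel is

$$H=\sum_l h_lA_l\,\mathrm e^{-\mathrm jk(\ell_l+c\epsilon)}.\tag{1}$$

As in [1, Sec. V], the arrays are fully digital and the noise is white Gaussian. The information is averaged over pilots that are uncorrelated across antennas and subcarriers and have equal power on all antennas. All samples outside the cyclic prefix are kept.

The symbol $\mathbb E$ averages independently over $k$, with weights $\gamma_p$, and over $x$, $y_0$ and $t$, with uniform weights.

## III. Computation of the Cramér–Rao Lower Bound

A variation of position and orientation is a *rigid field* $W(q)=\dot p_R+\Omega(q-p_R)$, where $\Omega=\dot RR^{\mathsf T}$ is skew-symmetric. Put $w=\dot v-\Omega v$ and $e=c\dot\epsilon$. Then

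$$\dot y=W(y)+tw.\tag{2}$$

We use the coordinates $\xi=(W,w)$, with $w=0$ in the static scenario.

All information is divided by the receive signal-to-noise ratio $\delta=N_RN_BP_T/\sigma^2$. Here $N_R$ and $N_B$ count Rx antennas and symbols, $P_T$ is the power, and $\sigma^2$ is the noise variance per real dimension. The Fisher information is then the form

$$\mathbb E|\dot H|^2+\Pi e^2,\qquad \Pi=(\delta c^2\sigma_{\rm clk}^2)^{-1}\in[0,\infty].\tag{3}$$

The EFIM $J(\xi)$ is a Schur complement of this form [14]. Equivalently, it is the minimum of (3) over $e$ and the variations of gains, scatterers and reflectors. The position error bound (PEB) is the square root of the trace of the position block of $(\delta J)^{-1}$.

## IV. Asymptotic Analysis and Geometric Interpretation

**Definition 1.** Let $\kappa^2=\mathbb Ek^2$ and $b^2=\operatorname{Var}k$. Thus $c\kappa=\bar\omega_c$ and $cb=\beta$ are the effective carrier frequency and bandwidth of [1], [15].

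**Definition 2.** A *grid* partitions the observations into slices, each a uniformly weighted copy of
$$\prod_{i=1}^m\{1/M_i,2/M_i,\dots,1\}\subset\mathcal Q=[0,1]^m.$$
On a slice, $k$ and $t$ are affine functions of $z\in\mathcal Q$. Each of $x$ and $y_0$ is either constant or a shifted, rotated and scaled copy of a fixed real-analytic map on $\mathcal Q$. With $\Phi_{ll'}=k(\ell_l-\ell_{l'})$, the *phase spread* is

$$\Lambda=\min_{l\ne l'}\ \min_{\text{slices}}\ \min_{q\in\mathbb Z^m}\ \operatorname*{osc}_{\mathcal Q}\Big(\Phi_{ll'}-2\pi\sum_iq_iM_iz_i\Big).\tag{4}$$

The minimum over $q$ accounts for aliasing. Only the resources used as grid coordinates need to be regular. For example:

- One may use only $M_1$ equally powered subcarriers of spacing $\Delta f$, leaving both arrays arbitrary. Then $\Lambda$ is $2\pi M_1\Delta f$ times the smallest delay separation modulo $1/\Delta f$.
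- One may use only a uniform linear, circular or planar array, leaving the other array and the spectrum arbitrary.

**Definition 3.** Let $G_l=|h_l|^2\mathbb EA_l^2$. Let $\mathbb E_l$ be $\mathbb E$ reweighted by $A_l^2/\mathbb EA_l^2$, and write $\bar U=\mathbb E_lU$. The *aperture covariance* of vectors $U,U'$ attached to a leg of length $d$ is

$$\mathcal C(U,U')=\kappa^2\operatorname{Cov}_l(U,U')+\varrho^2\operatorname{Cov}_l(U/d,\,U'/d).\tag{5}$$

**Theorem 1.** *(Receiver localization with arbitrary apertures)* Suppose that, on every slice and throughout $\mathcal Q$:

- the scene coordinates, the apertures and $|tv|$ are at most $K$;
- every leg has length at least $1/K$;
- $|\partial_i\Phi_{ll'}|\le KM_i$.

Then

$$(1-\eta)J^\star\preceq J\preceq(1+\eta)J^\star,\qquad \eta=C(L-1)\Lambda^{-\mu},\tag{6}$$

where $C,\mu>0$ depend only on $n,m,K,\varrho$ and the fixed analytic maps, and

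$$J^\star(\xi)=\min_e\Big\{\sum_lG_l\,q_l(\xi,e)+\Pi e^2\Big\}.\tag{7}$$

The forms $q_l$ are as follows.

*Scatterer.* Put $u_T=(s-x)/d_T$, $u_R=(s-y)/d_R$ and

$$\begin{aligned}
&C_T=\mathcal C(u_T,u_T),\qquad C_R=\mathcal C(u_R,u_R),\qquad S=C_T+C_R,\\
&\nu=\bar u_T+\bar u_R,\qquad g=C_RS^{-1}\bar u_T-C_TS^{-1}\bar u_R,\\
&B=C_R^+\,\mathcal C(u_R,tu_R),\qquad V=\mathcal C(tu_R,tu_R)-B^{\mathsf T}C_RB,\\
&X=W(s)+Bw,\qquad e'=e+(B^{\mathsf T}\bar u_R-\mathbb E_l[tu_R])\cdot w .
\end{aligned}$$

Then

$$q_l=\frac{(e'+g\cdot X)^2}{b^{-2}+\nu^{\mathsf T}S^{-1}\nu}+X^{\mathsf T}C_TS^{-1}C_RX+w^{\mathsf T}Vw.\tag{8}$$

If $S$ is singular, $q_l$ is the minimum of (16) over $a$.

*LOS or reflector.* Put $u=(y-x')/\ell$, with $x'=x$ for LOS. Define $U$ by $U\cdot\xi=u\cdot(W(y)+tw)$, and let

$$\mathcal M_l(W,w,e)=\xi^{\mathsf T}\mathcal C(U,U)\xi+b^2(\bar U\cdot\xi+e)^2.\tag{9}$$

For LOS, $q_l=\mathcal M_l$. For a reflector, $q_l=\min_{N\in\mathcal N_l}\mathcal M_l(W-N,w,e)$. Here $\mathcal N_l$ is the $n$-dimensional space of rigid fields that are normal to the reflector at each of its points.

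*Proof:* See Appendix B. ∎

The third hypothesis allows any bounded amount of undersampling. Because (6) is a relative bound, it controls the PEB even when $J^\star$ is badly conditioned.

To recover the static planar formula of [1], freeze $u_T,u_R$ at the centroids. Replace $C_T,C_R$ by their plane-wave values $i_Tu_T^\perp u_T^{\perp\mathsf T}$ and $i_Ru_R^\perp u_R^{\perp\mathsf T}$. With $\cos\Delta=u_T\cdot u_R$ and $\sin\Delta=u_T\cdot u_R^\perp$, expression (8) becomes

$$\frac{\big(e\sin\Delta+(u_T^\perp+u_R^\perp)\cdot W(s)\big)^2}{b^{-2}\sin^2\Delta+(1+\cos\Delta)^2(i_T^{-1}+i_R^{-1})}.$$

This is the rank-one term of [1, Theorem 1] before the clock is eliminated. The parallel sum $C_TS^{-1}C_R$ [16] vanishes in that approximation. With spherical waves it carries information that does not depend on the clock.

We say that the arrays *sense curvature* if the Rx antennas affinely span at least a hyperplane and none of the following sets lies in an affine hyperplane:

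- the vectors $u_T$ of a scatterer;
- the vectors $u_R$ of a scatterer at a fixed time;
- the vectors $u$ of an LOS or reflected path at a fixed $y$.

In the plane, three distinct directions in each set suffice. An *axis* is a point if $n=2$ and a line if $n=3$, possibly at infinity.

**Theorem 2.** *(Singular scenes)* Let $b>0$ and $\eta<1$, and let the arrays sense curvature. Then $J$ is singular if and only if there is no LOS path and some axis contains every scatterer and lies in every reflector. This holds for every clock prior and every velocity.

*Proof:* By (6), $J$ and $J^\star$ have the same kernel. By (15), $q_l=0$ requires a variation of the scatterer or reflector for which $\dot\ell_l\equiv-e$.

For a scatterer, $\dot\ell=u_T\cdot\dot s+u_R\cdot(\dot s-W(s)-tw)$. Constancy gives $\dot s=0$ and $W(s)+tw=0$ for all $t$. Thus $q_l=0$ exactly when $W(s)=0$, $w=0$ and $e=0$.

For a reflector, $\dot\ell=u\cdot((W-N)(y)+tw)$. Constancy in $x$ forces the rigid field $W-N+tw$ to vanish on the Rx array, and hence everywhere. Thus $q_l=0$ exactly when $W\in\mathcal N_l$, $w=0$ and $e=0$. For LOS the same argument gives a trivial kernel.

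A nonzero rigid field vanishing at $s$ is a rotation about an axis through $s$. The nonzero members of $\mathcal N_l$ are the rotations about axes in the reflector, with normal translations corresponding to its axis at infinity. Intersecting the kernels proves the claim. ∎

Without LOS or synchronization, two scatterers therefore suffice in the plane, and three noncollinear ones suffice in space. One reflector and one scatterer off it also suffice. Two reflectors never do.

## V. Spherical vs Plane Wavefronts

### A. Static Scenario

In this section, $u_T,u_R,d_T,d_R$ and $\ell_l^0$ refer to the ray between the centroids. Both unit vectors point from their array along the ray. For a reflector, $s_l$ is the point of incidence, which locally parametrizes the reflector under (A2) below.

Put $a_l=\dot s_l$ and $\zeta=(W,e,(a_l))$. Let $-\phi_l$ and $-\psi_l$ be the variations of $u_T$ and $u_R$ in their array frames. For an NLOS path,

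$$\phi_l=-\frac{P_Ta_l}{d_T},\qquad \psi_l=-\frac{P_R(a_l-W(s_l))}{d_R},\qquad \dot\ell_l^0=u_T\cdot a_l+u_R\cdot(a_l-W(s_l)),\tag{10}$$

where $P_T,P_R$ now denote the projections orthogonal to $u_T,u_R$.

Let $\Sigma_T,\Sigma_R$ be the covariances of the antenna positions, and let $G_l^0=|h_l|^2A_l^2$ at the centroids. The *plane-wave EFIM* is $J^0(W)=\min_{e,(a_l)}Q^0(\zeta)$, where

$$Q^0=\sum_lG_l^0\big[\kappa^2\phi_l^{\mathsf T}\Sigma_T\phi_l+\kappa^2\psi_l^{\mathsf T}\Sigma_R\psi_l+b^2(\dot\ell^0_l+e)^2\big]+\Pi e^2.\tag{11}$$

For $n=2$, $\delta J^0$ is the matrix of [1, Theorem 1], with the clock prior expressed in units of length.

Fix the scene and the gains, taking the size of the scene as the unit of length. Consider any sequence of arrays, spectra and clock priors for which Theorem 1 gives $\eta\to0$. Let $D_T,D_R$ be the array radii and $D=\max(D_T,D_R)$. We assume:

- **(A1)** $D\to0$ and $\kappa D\ge1$.
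- **(A2)** No $s_l$ is collinear with $p_T$ and $p_R$. Without LOS, neither the departure directions nor the arrival directions are all equal.
- **(A3)** For each array and path, let $\chi\in\mathbb R^{n-1}$ be the antenna offset transverse to the ray, divided by the array radius. The covariance of $(\chi,|\chi|^2)$ is uniformly positive definite.
- **(A4)** $J^0$ is nonsingular.

The condition $D\to0$ is the small-aperture assumption of [1]. In the plane, (A3) holds for uniform circular arrays with at least five elements. It also holds for uniform linear arrays with at least three elements away from endfire.

**Definition 4.** The *angle information* is $I_\theta=\kappa^2\min(D_T,D_R)^2$, and the *curvature information* is $I_{\rm c}=\kappa^2D^4$. The paths *resolve the clock* if $J^0$ is nonsingular for $\Pi=0$. The *range information* is

$$I=\begin{cases}\min(b^2,\Pi)&\text{LOS only},\\ \min(b^2,\Pi+I_\theta)&\text{LOS and NLOS},\\ \min(b^2,I_\theta)&\text{NLOS only, clock resolved},\\ \min(b^2,I_\theta,\Pi)&\text{NLOS only, clock not resolved}.\end{cases}\tag{12}$$

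**Theorem 3.** *(Exact range of the static plane-wave formula)* Assume (A1)–(A4). If at least one path is LOS or scattered, then

$$J\sim J^0\iff I_{\rm c}/I\to0.\tag{13}$$

If all paths are reflected, then

$$J\sim J^0\iff\min\Big\{\frac{I_{\rm c}}I,\ \frac{I_\theta}{\min(b^2,\Pi)}\Big\}\to0.$$

Whenever $I_{\rm c}/I\to0$, the relative error is $O(\eta+D+\sqrt{I_{\rm c}/I})$.

*Proof:* See Appendix C. ∎

Consider scatterers that resolve the clock without LOS, in a scene of physical size $d$. Condition (13) reads

$$\Big(\frac{D_{\max}}d\Big)^2\ll\min\Big\{\frac{\beta}{\bar\omega_c},\ \frac{D_{\min}}d\Big\}.$$

For comparable arrays and a fixed fractional bandwidth, the formula of [1] therefore holds for all apertures $o(d)$. This is far beyond the Fraunhofer limit $\sqrt{\lambda_cd}$, where $\lambda_c$ is the wavelength.

Unequal arrays behave differently. Take half-wavelength circular arrays with $(d/\lambda_c)^{4/5}$ and $(d/\lambda_c)^{1/2}$ elements, and let $d/\lambda_c\to\infty$. Both arrays grow and both apertures are $o(d)$, yet the formula fails.

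### B. Dynamic Scenario

Choose the time origin so that $\mathbb Et=0$, and put $T=\max|t|$, so that $\mathbb Et^2\asymp T^2$. The plane-wave model behind [1, Theorem 3] adds to (11) the Doppler term

$$\kappa^2\,\mathbb Et^2\sum_lG_l^0(\psi_l\cdot v-u_{R,l}\cdot w)^2.\tag{14}$$

Let $J^0(W,w)$ be the resulting EFIM.

**Theorem 4.** *(Exact range of the mobile plane-wave formula)* Assume (A1)–(A4) and $|v|T=O(D_R)$. Then $I_{\rm c}/I\to0$ implies $J\sim J^0$. The converse holds if at least one path is LOS or scattered.

*Proof:* See Appendix D. ∎

At $w=0$, the term (14) vanishes whenever all $\psi_l$ do. Hence plane-wave Doppler never removes a singularity of the static EFIM. Three NLOS paths in the plane give nine static measurements for ten unknowns. Their asynchronous plane-wave EFIM is therefore singular at every speed, contrary to the remark after [1, Theorem 3] that three paths serve in this case.

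## VI. Conclusion

We obtained the single-anchor EFIM for spherical waves with a uniform relative error, identified its singular scenes, and found the exact range of the plane-wave formula. The assumptions of digital arrays, isotropic pilots and single bounces remain. The constants in (6) are not explicit, and we do not claim that the exponent is optimal. For a moving receiver that sees only reflectors, Theorem 4 gives sufficiency only.

## Appendix A: Two Lemmas on Analytic Families

The first lemma is a known type of uniform Bernstein inequality [17], [18]. We include a proof by the Bautin ideal method [19].

**Lemma 1.** Let $f_1,\dots,f_s$ be real-analytic near $\mathcal Q\times\mathcal K$, with $\mathcal K$ compact. There are $C$ and $\mu_0\in(0,1]$ such that, for every $\theta\in\mathcal K$ and every nonzero $f$ in the real span of the $f_i(\cdot,\theta)$,

$$\sup_{\mathcal Q}|\nabla f|\le C\sup_{\mathcal Q}|f|,\qquad \operatorname{vol}\{z\in\mathcal Q:|f|\le\varepsilon\sup_{\mathcal Q}|f|\}\le C\varepsilon^{\mu_0}.$$

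*Proof:* Adjoin the normalized coefficient vector to $\theta$, so that there is a single function $f(z,\theta)$. Fix $(z_0,\theta_0)$, and let $c_\alpha(\theta)$ be the Taylor coefficients at $z_0$.

The ring of analytic germs is Noetherian, so the $c_\alpha$ with $|\alpha|\le N_0$ generate all the others, for some $N_0$. Modulo every power of the maximal ideal at $(z_0,\theta_0)$, $f$ lies in the ideal that they generate. Krull's intersection theorem gives
$$f=\sum_{|\alpha|\le N_0}c_\alpha(\theta)\tilde f_\alpha(z,\theta)$$
locally, with analytic $\tilde f_\alpha$.

Put $c_*(\theta)=\max_{|\alpha|\le N_0}|c_\alpha(\theta)|$. It is positive unless $f(\cdot,\theta)\equiv0$. For $\theta$ near $\theta_0$, the functions $f/c_*$ are uniformly bounded on a complex ball about $z_0$. Each has a Taylor coefficient of modulus one and order at most $N_0$. This has two consequences.

First, by Montel's theorem and the identity theorem, $\sup|f|\asymp c_*$ on every fixed nonempty open part of the real ball. Second, on a smaller fixed ball, some directional derivative of order at most $N_0$ has modulus $\gtrsim c_*$ throughout.

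Cover $\mathcal Q$ by finitely many such smaller balls. Since $\mathcal Q$ is connected, their normalizers $c_*$ are comparable to each other and to $\sup_{\mathcal Q}|f|$. Cauchy's estimate gives the first claim.

The second claim follows from Fubini's theorem and the sublevel estimate [20]: if $|f^{(j)}|\ge1$ on an interval, with $j\ge1$, then $|f|\le\varepsilon$ on a subset of length at most $C_j\varepsilon^{1/j}$. A finite cover of $\mathcal K$ completes the proof. ∎

**Lemma 2.** Let $F,F'$ lie in the complex span of a family as in Lemma 1. Let $\Phi$ be real, with $1$ and all $\partial_i\Phi$ in the real span, and with $|\partial_i\Phi|\le KM_i$. Suppose that $\operatorname{osc}(\Phi-2\pi\sum_iq_iM_iz_i)\ge\Lambda$ for all $q\in\mathbb Z^m$. Then, with means and $L^2$ norms taken on the grid,

$$\big|\operatorname{mean}(F\overline{F'}\mathrm e^{-\mathrm j\Phi})\big|\lesssim\Lambda^{-\mu_0/6}\|F\|\,\|F'\|.$$

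*Proof:* By Cauchy–Schwarz we may assume that $\Lambda$ is large. Normalize $\|F\|=\|F'\|=1$.

Choose each $q_j\in\mathbb Z$ to minimize $\Theta_j=\sup|\partial_j\Phi-2\pi q_jM_j|$, and subtract $2\pi\sum_jq_jM_jz_j$ from $\Phi$. This does not change $\mathrm e^{-\mathrm j\Phi}$ on the grid. We have $\Theta_j\le KM_j$, and some index $i$ has $\Theta:=\Theta_i\ge\Lambda/m$.

If all $M_j$ exceed a constant $M_0$, Lemma 1 gives $|F|\ge\frac12\sup|F|$ on a fixed fraction of the grid. Hence $\sup(|F|+|\nabla F|)\lesssim1$. Otherwise, freeze the coordinates with $M_j\le M_0$ at each of their boundedly many values and treat them as parameters. We choose $M_0$ to work for every set of frozen coordinates. Coordinate $i$ is not frozen, because $M_i\ge\Theta/K$. Thus $F,F'$ and their $i$-derivatives are bounded on all grid lines in direction $i$.

Cut these lines into blocks of $\lceil M_i\Theta^{-2/3}\rceil$ points, of length $h\asymp\Theta^{-2/3}$. At most a fraction $h$ of the points is left over. Call a block *bad* if, at its first point,
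$$|\partial_i\Phi-2\pi qM_i|\le\Theta^{5/6}\quad\text{for some }q\in\mathbb Z.$$

On any block, $F\overline{F'}$ is constant up to $O(h)$, and $\Phi$ is linear up to $O(\Theta h^2)$ by Lemma 1. On a good block, summing a geometric series therefore bounds the mean by
$$O\big(h+\Theta h^2+1/(h\Theta^{5/6})\big)=O(\Theta^{-1/6}).$$

Attach to each grid point its cell with sides $1/M_j$. Lemma 1 gives $|\partial_j\partial_i\Phi|\lesssim\Theta_j\lesssim M_j$. So $|\partial_i\Phi-2\pi qM_i|\lesssim\Theta^{5/6}$ on all cells of a bad block. Only $O(1)$ integers $q$ occur, and for each of them this function has supremum at least $\Theta$. By Lemma 1, the bad cells have total volume $O(\Theta^{-\mu_0/6})$. ∎

## Appendix B: Proof of Theorem 1

Differentiating (1) gives $\dot H=\sum_lF_l\,\mathrm e^{-\mathrm jk(\ell_l+c\epsilon)}$, where

$$F_l=h_lA_l\big[\dot h_l/h_l+\dot A_l/A_l-\mathrm jk(\dot\ell_l+e)\big].$$

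On a slice, collect in $\theta$ the positions, rotations and scales of the arrays, the scatterers and reflectors, and the coefficients of $tv$. By hypothesis, $\theta$ lies in a compact set on which lengths and amplitudes are analytic.

Since $k$ and $t$ are affine in $z$, each $F_l$ and each $\partial_i\Phi_{ll'}$ is a linear combination of a fixed finite family of analytic functions of $(z,\theta)$. The possibly unbounded sizes of $k$, $t$, $h_l$ and the variations enter only the coefficients.

Apply Lemma 2 to each pair of paths on each slice, and then apply Cauchy–Schwarz over the slices. This gives

$$\Big|\mathbb E|\dot H|^2-\sum_l\mathbb E|F_l|^2\Big|\le\eta\sum_l\mathbb E|F_l|^2.$$

Adding $\Pi e^2$ and minimizing preserves the two relative bounds. It remains to minimize each $\mathbb E|F_l|^2$.

Under $\mathbb E_l$, the wavenumber is independent of the geometry. Minimizing over $\dot h_l\in\mathbb C$ therefore leaves $G_l$ times

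$$\operatorname{Var}_l(\dot A_l/A_l)+\kappa^2\operatorname{Var}_l(\dot\ell_l)+b^2(\mathbb E_l\dot\ell_l+e)^2.\tag{15}$$

*Scatterer.* Put $a=\dot s$. Since $W(s)-W(y)\perp s-y$, equation (2) gives $\dot d_T=u_T\cdot a$ and $\dot d_R=u_R\cdot(a-W(s)-tw)$. The two legs are independent under $\mathbb E_l$, because $A_l$ factorizes. Completing the square in the Rx term turns (15) into

$$a^{\mathsf T}C_Ta+(a-X)^{\mathsf T}C_R(a-X)+w^{\mathsf T}Vw+b^2\big(\bar u_T\cdot a+\bar u_R\cdot(a-X)+e'\big)^2.\tag{16}$$

With $a=S^{-1}C_RX+a'$, this equals

$$X^{\mathsf T}C_TS^{-1}C_RX+w^{\mathsf T}Vw+a'^{\mathsf T}Sa'+b^2(\nu\cdot a'+g\cdot X+e')^2.$$

Its minimum over $a'$ is (8).

*Reflector and LOS.* Moving a reflector by a rigid field $Z$ moves all mirror images by a rigid field $N$. On the reflector, $N$ is twice the normal component of $Z$. A rigid field is determined by its values on a hyperplane, so $N$ ranges over exactly $\mathcal N_l$. Since $u\cdot N(x')=u\cdot N(y)$, we have $\dot\ell=u\cdot((W-N)(y)+tw)$. Substitution in (15) gives $\mathcal M_l(W-N,w,e)$. For LOS, $N=0$. ∎

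## Appendix C: Proof of Theorem 3

By Theorem 1, it suffices to compare $J^\star$ with $J^0$. Let $Q(\zeta)$ be the $G_l$-weighted sum of (15) plus $\Pi e^2$, so that $J^\star=\min_{e,(a_l)}Q$.

Subtracting $W$ from all variations exchanges the roles of Tx and Rx. Splitting the sequence in two, we may thus assume $D=D_T\ge D_R$. Below, $x$ and $y$ are offsets from the centroids.

### 1) Expansion

For each path, $\ell_l(x,0)=|d_lu_T-x|+\text{const}$. Here $d_l=d_T$ for a scatterer and $d_l=\ell_l^0$ otherwise. Put $r_l=\dot d_l$. Taylor's theorem gives

$$\begin{aligned}
\dot\ell_l(x,0)&=\dot\ell_l^0+\phi_l\cdot x-\frac{r_l|P_Tx|^2}{2d_l^2}+O(D^2|\phi_l|+D^3|r_l|),\\
\dot\ell_l(x,y)-\dot\ell_l(x,0)&=\psi_l\cdot y+O(DD_R\|\zeta\|),\\
\mathbb E_y\dot\ell_l(x,y)-\dot\ell_l(x,0)&=\text{const}+O(D^3\|\zeta\|).
\end{aligned}\tag{17}$$

The last line uses $\mathbb Ey=0$. Likewise, $\dot A_l/A_l$ is constant up to $O(D|\phi_l|+D|r_l|+D_R\|\zeta\|)$.

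Replacing $G_l,\mathbb E_l$ by $G_l^0,\mathbb E$ changes $Q$ by a factor $1+O(D)$. The triangle inequality and $\kappa D\ge1$ now yield

$$\big|\sqrt Q-\sqrt{Q^0}\big|\lesssim D\sqrt{Q^0}+\sqrt{I_{\rm c}}\sum_l|r_l|+D\sqrt{I_\theta}\,\|\zeta\|.\tag{18}$$

### 2) Sufficiency

We claim that

$$\|\zeta\|^2\lesssim\Big(\frac1I+\frac1{I_\theta}\Big)Q^0,\qquad r_l^2\lesssim\Big(\frac1I+\frac1{\kappa^2D^2}\Big)Q^0.\tag{19}$$

By (A2) and (A4), the quantities $\phi_l$, $\psi_l$, $\dot\ell_l^0+e$ and $e$ determine $\zeta$ linearly. The last is unnecessary if the clock is resolved. Without LOS, this gives $\|\zeta\|^2\lesssim Q^0/I$, and (19) follows.

With LOS, we first show $e^2\lesssim Q^0/I$. The prior gives $e^2\le Q^0/\Pi$, which settles the LOS-only case.

If there is an NLOS path, the directions determine the shape of the triangle $p_T,s_l,p_R$. The nonzero difference of the two path lengths determines its size. So $e$ is a linear function of the direction and delay variations, and $e^2\lesssim Q^0/\min(b^2,I_\theta)$. Together, the two bounds give $e^2\lesssim Q^0/I$, and hence the first part of (19).

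For the second part, the departure directions and path lengths determine $p_R$ and then every $s_l$. Thus $r_l$ is a linear function of the $\phi_j$, the $\dot\ell_j^0+e$ and $e$. This proves (19).

Since $D^2I_\theta\le I_{\rm c}$, the right side of (18) is $O(D+\sqrt{I_{\rm c}/I})\sqrt{Q^0}$. Minimizing proves that $I_{\rm c}/I\to0$ is sufficient, with the stated error.

### 3) A limiting form

It remains to study subsequences with $I_{\rm c}\gtrsim I$. Pass to a further subsequence on which $\Sigma_R/D_R^2$ converges and

$$I_\theta/I\to w_\theta,\qquad b^2/I\to w_\tau\ge1,\qquad \Pi/I\to w_e\qquad\text{in }[0,\infty].$$

Note that $\kappa^2D^2/I\to\infty$. Then $Q^0/I$ converges pointwise to a form $Q^\infty$ with values in $[0,\infty]$. An infinite weight acts as a linear constraint. In particular, finiteness requires all $\phi_l=0$.

There is $c_0>0$ such that $\zeta_j\to\zeta$ implies

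$$\liminf Q(\zeta_j)/I\ge Q^\infty(\zeta)+c_0\sum_lr_l(\zeta)^2.\tag{20}$$

To prove this, drop the amplitude term in (15) and use
$$\operatorname{Var}\dot\ell\ge\operatorname{Var}_x\mathbb E_y\dot\ell+\operatorname{Var}_y\mathbb E_x\dot\ell.$$
By (17) and (A3), the first standard deviation is at least $c_1(D|\phi_l|+D^2|r_l|)-O(D^3\|\zeta\|)$, with $c_1>0$. Its contribution to $Q/I$ tends to infinity if $\phi_l(\zeta)\ne0$. In every case its lower limit is at least $c_0r_l(\zeta)^2$.

The second standard deviation is $(\psi_l^{\mathsf T}\Sigma_R\psi_l)^{1/2}+O(DD_R\|\zeta\|)$, and $\mathbb E\dot\ell_l=\dot\ell_l^0+O(D\|\zeta\|)$. Taking lower limits term by term gives (20).

The form $Q^\infty$ is positive definite on $\{W=0\}$. Without LOS, this follows from $Q^0\gtrsim I\|\zeta\|^2$. With LOS, its delay forces $e=0$, and then $\phi_l=0$ and $\dot\ell_l^0=0$ force $a_l=0$.

Fix $W$. Minimizers of $Q$ with bounded $Q/I$ are bounded, since otherwise normalizing them would contradict (20) and this definiteness. The same reasoning applies to $Q^0$. Therefore

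$$J^0(W)/I\to\min Q^\infty,\qquad \liminf J^\star(W)/I\ge\min\Big(Q^\infty+c_0\sum_lr_l^2\Big),\tag{21}$$

with minima over $e$ and $(a_l)$. A finite minimum of $Q^\infty$ is attained at a unique point. Hence **$J^\star\not\sim J^0$ if, for some $W$, this minimum is finite and its minimizer has some $r_l\neq0$.**

### 4) Finding such a field

The *dilation* is $W\equiv p_R-p_T$, $a_l=s_l-p_T$, $e=0$. It has $\phi_l=\psi_l=0$ and $\dot\ell_l^0=\ell_l^0$. We also use that, for distinct arrival directions,

$$(s_1-s_2)\cdot(u_{R,1}-u_{R,2})=(d_{R,1}+d_{R,2})(1-u_{R,1}\cdot u_{R,2})>0.\tag{22}$$

*Case 1: LOS exists, with index $0$.* Take $W$ from the dilation, so that $r_0=\ell_0^0\ne0$. If $w_\tau<\infty$, the dilation has finite cost. Otherwise (12) gives $w_e<\infty$, and also $w_\theta<\infty$ if NLOS paths exist. Then take $e=-\ell_0^0$ and choose $a_l\parallel u_{T,l}$ with $\dot\ell_l^0+e=0$. This has finite cost.

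In the remaining cases there is no LOS path, so $w_\theta\ge1$.

*Case 2: $w_\theta=\infty$ and $w_\tau<\infty$.* The dilation has finite cost. For its $W$, the direction constraints force $a_l=s_l-p_T$. Hence $r_l>0$.

*Case 3: $w_\theta=w_\tau=\infty$.* Here the clock is not resolved and $w_e=1$. There is a $\zeta$ with $e=1$ for which all $\phi_l$, $\psi_l$ and $\dot\ell_l^0+e$ vanish. It is the only point of finite cost with its $W$.

A reflector has $r_l=-1$ at this point. If all paths are scattered and all $r_l=0$, then $a_l=0$, and (10) gives $W(s_l)=u_{R,l}$. But a rigid field satisfies $(s_1-s_2)\cdot(W(s_1)-W(s_2))=0$, contradicting (22).

*Case 4: $w_\theta<\infty$.* Every $W$ has a finite minimum. Write $a_l=t_lu_T$ and $Y_l=W(s_l)-eu_R$. Then

$$\psi_l=-P_R(t_lu_T-Y_l)/d_R,\qquad \dot\ell_l^0+e=t_l+u_R\cdot(t_lu_T-Y_l).$$

The optimal $t_l$ is a linear function $f_l\cdot Y_l$. We have $f_l\ne0$, because $Y_l=u_T+u_R$ gives zero cost at $t_l=1$. There are three subcases.

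(a) *All paths are scattered.* The optimal $e$ is a linear function $e(W)$. Suppose that all $r_l=t_l$ vanish for every $W$. Then
$$f_l\cdot W(s_l)=(f_l\cdot u_{R,l})\,e(W).$$
The left side is a nonzero functional, so we can rescale $f_l$ to have $f_l\cdot u_{R,l}=1$.

Take two paths with distinct arrival directions. Testing translations gives $f_1=f_2$, and testing rotations gives $s_1-s_2\parallel f_1$. Since $f_1\cdot(u_{R,1}-u_{R,2})=0$, this contradicts (22).

(b) *There is a reflector, and $w_\tau$ or $w_e$ is finite.* Take $W$ from the dilation, and use $\dot\ell_l^0$ as the variable in place of $t_l$. By (A2) and (A3), there are $c_l\in(0,\infty)$ with

$$Q^\infty=\sum_l\big[c_l(\dot\ell_l^0-\ell_l^0)^2+w_\tau G_l^0(\dot\ell_l^0+e)^2\big]+w_ee^2.$$

Put $\tau_l=w_\tau G_l^0/(c_l+w_\tau G_l^0)\in(0,1]$. The minimizer is

$$\dot\ell_l^0=(1-\tau_l)\ell_l^0-\tau_le,\qquad e=-\frac{\sum_lc_l\tau_l\ell_l^0}{w_e+\sum_lc_l\tau_l}\le0.$$

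Either $\tau_l<1$ or $e<0$. So the reflector has $r_l=\dot\ell_l^0>0$.

(c) *There is a reflector, and $w_\tau=w_e=\infty$.* These weights say exactly that $I_\theta/\min(b^2,\Pi)\to0$. The constraints force $e=0$ and $\dot\ell_l^0=0$. If there is also a scatterer, it has $r_l=f_l\cdot W(s_l)\ne0$ for some $W$.

If all paths are reflected, every minimizer has all $r_l=0$. Applying (18) at the minimizer gives $\limsup J^\star(W)/I\le\min Q^\infty$. By (21), $J^\star/I$ and $J^0/I$ then converge to the same finite positive definite form. Thus $J^\star\sim J^0$.

This last situation is the only one with $I_{\rm c}\gtrsim I$ in which equivalence holds. Every subsequence has a further subsequence covered by Step 2 or by one of the four cases, so both criteria follow. ∎

## Appendix D: Proof of Theorem 4

For $w=0$, the forms $Q$ and $Q^0$ are those of a static system whose Rx offsets are $y+tv$. This array has radius $\asymp D_R$.

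It also satisfies (A3). Indeed, conditioning on $t$ cannot increase the mean variance. Moreover, a bounded shift of $\chi$ changes the coefficients of $\alpha\cdot\chi+r|\chi|^2$ by a uniformly invertible map. Necessity therefore follows from Appendix C by restricting to $w=0$.

For sufficiency, (A4) and (14) imply that the $u_{R,l}$ span $\mathbb R^n$. Since $|v|T\lesssim D_R$, equations (11) and (14) give $\kappa^2T^2|w|^2\lesssim Q^0$.

The $w$-dependent part of $\dot\ell_l$ is $-t\,u_{R,l}\cdot w+O(DT|w|)$. That of $\dot A_l/A_l$ is $O(T|w|)$. As $\kappa D\ge1$, the extra error in (18) is $O(\kappa DT|w|)=O(D\sqrt{Q^0})$. The bounds (19) persist because (14) is nonnegative. Step 2 of Appendix C completes the proof. ∎
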